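\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\gb{\mathfrak{b}}
\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\bW{\mathbb{W}}
\newcommand\cL{\mathcal{L}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Divergence equations with growing coefficients]
{A short proof of the unweighted $W^{1}_{p}$ solvability of
divergence form parabolic equations with growing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Krylov's a priori estimate and existence
theorem in unweighted $W^{1}_{p}$ spaces for divergence form parabolic
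equations with $VMO_{x}$ leading coefficients and lower-order
coefficients that may grow linearly. The estimate comes from a single
localization along the trajectories of the mollified drift, normalized
by the Jacobian of the flow. Existence follows from the estimate by
duality.
\end{abstract}

\maketitle

\section{Introduction}

This article is about parabolic equations in divergence form on the
whole space whose lower-order coefficients are controlled only through
their local oscillation in $x$. Such coefficients may grow linearly,
and no regularity in time is required of any coefficient. Krylov
\cite{Kr} showed that, if the leading coefficients have small mean
oscillation in $x$, these equations are uniquely solvable in
$W^{1}_{p}$ with respect to Lebesgue measure for $1<p<\infty$. We give
a simpler proof of the two main results of \cite{Kr}, the a priori
estimate and the existence theorem, under the same assumptions and
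with the same dependence of the constants.

The method of \cite{Kr} rests on cut-off functions that travel with
the drift. They were introduced by Krylov and Priola \cite{KP} for
Schauder estimates and brought into $\cL_{p}$ theory in \cite{Kr1},
which deals with nondivergence equations. Stochastic equations in
divergence form are treated in \cite{Kr2} ($p=2$) and \cite{Kr3}
($p\geq2$). Another approach is to remove a Lipschitz drift by using
its flow as a change of variables. See, for instance, Yuan and Zhang
\cite{YZ}, where this is done on a finite time interval for
nondivergence equations with bounded zeroth-order coefficient.

In \cite{Kr1} and \cite{Kr} one estimates the solution near each
trajectory $X_{t}(y)$ of the mollified drift and integrates over the
starting point $y$. The Jacobian $J_{t}(y)$ of the flow is comparable
to one only for a short time. Therefore the estimate is first obtained
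for solutions that vanish before a given moment, and only on a short
interval after it. The flow is then restarted at every moment, and a
second localization, in time, joins the pieces. Solutions are
constructed by truncating the coefficients, applying the method of
continuity, and passing to a weak limit.

We use one flow on the whole time axis and estimate the functions
\[
w_{t}(x)=J_{t}^{1/p}(y)\,u_{t}(x+X_{t}(y)).
\]
Integrating their local norms over $y$ returns \emph{exactly} the norm
of $u_{t}$, times the volume of the ball, for every $t$. The factor
$J_{t}$ may be exponentially large or small, but only its logarithmic
derivative enters the equation for $w$, and this derivative is
bounded. So there are no short time intervals, no restarting, and no
cut-offs in time. The assumptions needed for the estimate are
invariant under passing to the adjoint equation. Hence existence
follows from the Hahn--Banach theorem, with no approximation of the
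coefficients. Also, all oscillation terms are handled by one Sobolev
inequality, so the potential estimates of \cite{Kr} are not needed.

The moving cut-offs and the mollification of the coefficients are
taken from \cite{KP}, \cite{Kr1}, and \cite{Kr}. Lemma \ref{lem:pot}
is a shortened form of an argument in the proof of Lemma 5.7 of
\cite{Kr}. It is classical that a power of the Jacobian turns a change
of variables into an isometry of $\cL_{p}$, and that an estimate for
the adjoint yields existence. Our contribution is to use these two
facts in the present problem. The only result on parabolic equations
that we quote is the estimate for equations \emph{without} lower-order
terms (Theorem \ref{thm:vmo}), which is the starting point of
\cite{Kr} as well. No result of \cite{Kr} is used. Its supplementary
results on nonzero initial data, elliptic equations, and independence
of $p$ are not revisited.

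Section \ref{sec:setting} fixes the notation and Section
\ref{sec:main} states the two theorems. Section \ref{sec:aux} collects
the tools. The estimate is proved in Section \ref{sec:est} and
existence in Section \ref{sec:ex}.

\section{Setting of the problem}\label{sec:setting}

Fix $p\in(1,\infty)$, $p'=p/(p-1)$, and $-\infty\leq S<T\leq\infty$.
With $D_{i}=\partial/\partial x^{i}$ and summation over repeated
indices from $1$ to $d$, put
\[
L_{t}u=D_{i}(a^{ij}_{t}D_{j}u+\gb^{i}_{t}u)+b^{i}_{t}D_{i}u-c_{t}u.
\]
The coefficients are defined on $\bR^{d+1}$, and the subscript $t$
indicates the time variable. For a constant $\lambda>0$ we study the
equation
\begin{equation}\label{eq}
\partial_{t}u_{t}=L_{t}u_{t}-\lambda u_{t}+D_{i}f^{i}_{t}+f^{0}_{t}.
\end{equation}

The spaces $C^{\infty}_{0}$, $\cL_{p}$, and $W^{1}_{p}$ are taken over
$\bR^{d}$ unless another set is shown, and $(\cdot,\cdot)$ is the
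pairing of distributions and test functions on $\bR^{d}$. Let
\[
\bL_{p}(S,T)=\cL_{p}((S,T),\cL_{p}),\qquad
\bW^{1}_{p}(S,T)=\cL_{p}((S,T),W^{1}_{p}).
\]
We omit $S$ if $S=-\infty$, and omit both arguments if also
$T=\infty$. Set $Q_{T}=(-\infty,T)\times\bR^{d}$. The open ball with
center $x$ and radius $\rho$ is $B_{\rho}(x)$, and
$B_{\rho}=B_{\rho}(0)$.

\begin{definition}\label{def}
Let $f^{0},\dots,f^{d}\in\bL_{p}(S,T)$. A solution of \eqref{eq} on
$(S,T)$ is a function $u\in\bW^{1}_{p}(S,T)$ such that $u_{t}$ is
defined as a distribution for every finite $t\in[S,T]$ and
\begin{equation}\label{weak}
(u_{t},\phi)=(u_{s},\phi)+\int_{s}^{t}\Phi_{r}(\phi)\,dr
\end{equation}
for all $\phi\in C^{\infty}_{0}$ and finite $s,t\in[S,T]$, where
\[
\Phi_{r}(\phi)=(b^{i}_{r}D_{i}u_{r}-(c_{r}+\lambda)u_{r}+f^{0}_{r},\phi)
-(a^{ij}_{r}D_{j}u_{r}+\gb^{i}_{r}u_{r}+f^{i}_{r},D_{i}\phi).
\]
\end{definition}

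Under the assumptions below the integral in \eqref{weak} converges
absolutely, by \eqref{local} and H\"older's inequality.

\section{Main results}\label{sec:main}

Fix $K\geq0$, $\rho_{0},\rho_{1}\in(0,1]$, and a number $q=q(d,p)$
with
\begin{equation}\label{q}
q\geq\max(d,p,p'),\qquad q>\min(d,p),\qquad q>\min(d,p').
\end{equation}
The parameter $\gamma\in(0,1]$ below will be chosen in Theorem
\ref{thm:est}.

\begin{assumption}\label{as:1}
(i) The coefficients are real Borel functions and $c\geq0$.

(ii) For some $\delta>0$ we have $|a^{ij}|\leq\delta^{-1}$ and
$a^{ij}\theta^{i}\theta^{j}\geq\delta|\theta|^{2}$ everywhere, for all
$\theta\in\bR^{d}$.

(iii) The function
\[
m_{t}:=\int_{B_{1}}(|\gb_{t}|+|b_{t}|+c_{t})\,dx
\]
belongs to $\cL_{p',\mathrm{loc}}(\bR)$.
\end{assumption}

In \cite{Kr} condition (iii) is imposed on every unit ball. One ball
will be enough.

\begin{assumption}\label{as:2}
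For all $(t,x)\in\bR^{d+1}$,
\[
\sum_{h=\gb,b,c}\int_{B_{\rho_{1}}(x)}\int_{B_{\rho_{1}}(x)}
|h_{t}(y)-h_{t}(z)|^{q}\,dydz\leq KI_{q>d}+\rho_{1}^{d}\gamma.
\]
\end{assumption}

\begin{assumption}\label{as:3}
For all $\rho\in(0,\rho_{0}]$, $s\in\bR$, and $i,j$,
\[
\int_{s}^{s+\rho^{2}}\sup_{x\in\bR^{d}}
\int_{B_{\rho}(x)}\int_{B_{\rho}(x)}
|a^{ij}_{t}(y)-a^{ij}_{t}(z)|\,dydz\,dt\leq\gamma\rho^{2d+2}.
\]
\end{assumption}

The next two statements are Theorems 3.1 and 3.3 of \cite{Kr}.

\begin{theorem}\label{thm:est}
There are constants $\gamma\in(0,1]$ and $N$, depending only on
$d,\delta,p$, and
$\lambda_{0}=\lambda_{0}(d,\delta,p,\rho_{0},\rho_{1},K)\geq1$ with
the following property. Let Assumptions \ref{as:1}--\ref{as:3} hold,
let $\lambda\geq\lambda_{0}$ and $f^{j}\in\bL_{p}(S,T)$, and let $u$
be a solution of \eqref{eq} on $(S,T)$, with $u_{S}=0$ if
$S>-\infty$. Then
\begin{equation}\label{est}
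\lambda\|u\|^{2}_{\bL_{p}(S,T)}+\|Du\|^{2}_{\bL_{p}(S,T)}
\leq N\Big(\sum_{i=1}^{d}\|f^{i}\|^{2}_{\bL_{p}(S,T)}
+\lambda^{-1}\|f^{0}\|^{2}_{\bL_{p}(S,T)}\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:ex}
The constants $\gamma$ and $\lambda_{0}$ in Theorem \ref{thm:est} can
be chosen so that the following also holds. Under Assumptions
\ref{as:1}--\ref{as:3}, for any $\lambda\geq\lambda_{0}$ and
$f^{0},\dots,f^{d}\in\bL_{p}(T)$, equation \eqref{eq} has a unique
solution on $(-\infty,T)$.
\end{theorem}

\begin{remark}
The proof gives
\[
\lambda_{0}=N(d,\delta,p)\big(\rho_{0}^{-2}+\rho_{1}^{-2}
+(K\rho_{1}^{-d})^{2/(q-d)}\big),
\]
where the last term is omitted if $q=d$.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

From now on $N$ stands for constants that depend only on $d,\delta,p$
(and on $q=q(d,p)$). Differential equations in $Q_{T}$ are understood
in the sense of distributions. Put $\mu=\lambda^{1/2}$,
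$B=B_{\rho_{1}}$, and, for $r\in\{p,p'\}$,
\[
[w]_{r,\Omega}=\Big(\int_{\Omega}(|Dw|^{r}+\mu^{r}|w|^{r})\,dx
\Big)^{1/r},\qquad [w]_{r}=[w]_{r,\bR^{d}}.
\]
We will twice use the usual description of the dual of a Sobolev
space. If a distribution $G$ on $Q_{T}$ satisfies
$|\langle G,\phi\rangle|\leq A(\int[\phi_{t}]_{r}^{r}\,dt)^{1/r}$ for
all $\phi\in C^{\infty}_{0}(Q_{T})$, then for some $g^{j}$
\begin{equation}\label{rep}
G=D_{i}g^{i}+g^{0},\qquad
\sum_{i=1}^{d}\|g^{i}\|_{\bL_{r'}(T)}
+\mu^{-1}\|g^{0}\|_{\bL_{r'}(T)}\leq NA,
\end{equation}
where $r'=r/(r-1)$. This follows from the Hahn--Banach theorem applied
to the space of vectors $(D\phi,\mu\phi)$.

We start with the chain rule in the form we need.

\begin{lemma}\label{lem:chain}
Let $x_{t}\in\bR^{d}$ and $\xi_{t}\in\bR$ be locally absolutely
continuous in $t$. Suppose that $u$, $Du$, $g^{j}$,
$|\dot x|\,|Du|$, and $\dot\xi u$ are locally integrable in $Q_{T}$
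and that $\partial_{t}u=D_{i}g^{i}+g^{0}$. Then
\[
\partial_{t}[\xi_{t}u_{t}(x+x_{t})]
=\big[\xi_{t}(D_{i}g^{i}_{t}+g^{0}_{t}+\dot x^{i}_{t}D_{i}u_{t})
+\dot\xi_{t}u_{t}\big](x+x_{t}).
\]
\end{lemma}

\begin{proof}
Mollify in $x$. After a change on a null set of times, the mollified
$u$ is a locally absolutely continuous function of $t$ with values in
$C^{1}(\bar B_{R})$ for each $R$, and for it the formula is the
ordinary chain rule. Mollification commutes with multiplication by
$\dot x_{t}$ and $\dot\xi_{t}$, and the mollifications of $u$,
$g^{j}$, $\dot x^{i}D_{i}u$, and $\dot\xi u$ converge in
$\cL_{1,\mathrm{loc}}(Q_{T})$. The map $(t,x)\mapsto(t,x+x_{t})$
preserves measure and compact sets, so we can pass to the limit.
\end{proof}

Here is the known result on equations without lower-order terms.

\begin{theorem}\label{thm:vmo}
There are $\gamma_{*}\in(0,1]$, $\lambda_{*}\geq1$, and $N$, depending
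only on $d,\delta,p$, with the following property. Let $a$ satisfy
Assumption \ref{as:1}\,(i),\,(ii) and Assumption \ref{as:3} with
$\gamma\leq\gamma_{*}$, and let
$\lambda\geq\lambda_{*}\rho_{0}^{-2}$. If $v\in\bW^{1}_{p}(T)$,
$g^{j}\in\bL_{p}(T)$, and
\[
\partial_{t}v=D_{i}(a^{ij}D_{j}v)-\lambda v+D_{i}g^{i}+g^{0}
\quad\text{in }Q_{T},
\]
then
\[
\mu\|v\|_{\bL_{p}(T)}+\|Dv\|_{\bL_{p}(T)}\leq
N\Big(\sum_{i=1}^{d}\|g^{i}\|_{\bL_{p}(T)}
+\mu^{-1}\|g^{0}\|_{\bL_{p}(T)}\Big).
\]
\end{theorem}

This goes back to Theorem 4.4 and Remark 2.4 of \cite{Kr07}. For
$\rho_{0}=1$ and arbitrary $T\leq\infty$ it is the scalar second-order
case of Theorem 2.2\,(i) of \cite{DK} (arXiv numbering). The general
case follows by considering $v_{\rho_{0}^{2}t}(\rho_{0}x)$.

A nonnegative zeroth-order coefficient that depends only on $t$ can be
added at no cost.

\begin{lemma}\label{lem:pot}
Let $a$ and $\lambda$ be as in Theorem \ref{thm:vmo}, let $T<\infty$,
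and let $k_{t}\geq0$ be locally integrable on $\bR$. Suppose that
$v\in\bW^{1}_{p}(T)$ and
\[
\partial_{t}v=D_{i}(a^{ij}D_{j}v)-(\lambda+k)v+G\quad\text{in }Q_{T},
\]
where $G=D_{i}g^{i}+g^{0}$ and the functions $kv$, $g^{j}$ are locally
integrable. Suppose also that for some $H\in\cL_{p}(-\infty,T)$ and
almost all $t<T$ we have $|(G_{t},\phi)|\leq H_{t}[\phi]_{p'}$ for all
$\phi\in C^{\infty}_{0}$. Then
\[
\int_{-\infty}^{T}[v_{t}]_{p}^{p}\,dt\leq
N\int_{-\infty}^{T}H_{t}^{p}\,dt.
\]
\end{lemma}

\begin{proof}
If $k=0$, H\"older's inequality gives a representation \eqref{rep} of
$G$ with $r=p'$ and $A=\|H\|_{\cL_{p}(-\infty,T)}$, and Theorem
\ref{thm:vmo} applies.

In general, $\xi_{t}=\exp\int_{0}^{t}k_{s}\,ds$ is positive,
continuous, and nondecreasing, hence bounded on $(-\infty,T)$. By
Lemma \ref{lem:chain}, $\xi v\in\bW^{1}_{p}(T)$ solves the equation
with $0$ and $\xi G$ in place of $k$ and $G$. Therefore
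\[
\int_{E}\xi_{t}^{p}[v_{t}]_{p}^{p}\,dt\leq
N\int_{E}\xi_{t}^{p}H_{t}^{p}\,dt
\]
for every half-line $E=(-\infty,\tau)$ with $\tau\leq T$. For each
$s>0$ the set $\{t<T:\xi_{t}^{-p}>s\}$ is such a half-line or is
empty. Take it for $E$ and integrate over $s\in(0,\infty)$. This
multiplies both integrands by $\xi_{t}^{-p}$ and gives the result.
\end{proof}

\begin{lemma}\label{lem:mult}
If $\mu\rho_{1}\geq1$ and $r\in\{p,p'\}$, then for $h\in\cL_{q}(B)$
and $w\in W^{1}_{r}(B)$
\[
\|hw\|_{\cL_{r}(B)}\leq N\mu^{d/q-1}\|h\|_{\cL_{q}(B)}[w]_{r,B}.
\]
\end{lemma}

\begin{proof}
The dilation $x\mapsto\mu x$ reduces the claim to the case of $\mu=1$
and a ball of radius at least one. There it follows from H\"older's
inequality and the embedding $W^{1}_{r}\subset\cL_{s}$,
$1/s=1/r-1/q$. The embedding is valid because, by \eqref{q}, we have
$q\geq d$ and $q\geq r$, and at least one of these inequalities is
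strict. Its constant is uniform, since all such balls satisfy the cone
condition with the same cone (see Theorem 4.12 of \cite{AF}).
\end{proof}

Fix $\zeta\in C^{\infty}_{0}(B)$ with $0\leq\zeta\leq1$, $\zeta=1$ on
$B_{\rho_{1}/2}$, and $|D\zeta|\leq N\rho_{1}^{-1}$. Put
$\eta=\zeta/\int\zeta\,dx$ and, for $h=\gb,b,c$,
\[
\bar h_{t}(x)=\int_{B}\eta(z)h_{t}(x+z)\,dz,\qquad
M=(\gamma+K\rho_{1}^{-d}I_{q>d})^{1/q}.
\]
Assumption \ref{as:2} implies that $h_{t}\in\cL_{q,\mathrm{loc}}$ for
every $t$, so $\bar h_{t}$ is well defined and smooth in $x$.

\begin{lemma}\label{lem:moll}
Under Assumption \ref{as:2}, for $h=\gb,b,c$ and all $t,x$,
\begin{equation}\label{osc}
\|h_{t}(x+\cdot)-\bar h_{t}(x)\|_{\cL_{q}(B)}\leq NM,\qquad
|D\bar h_{t}(x)|\leq NM\rho_{1}^{-1-d/q}.
\end{equation}
Moreover, for each $R$ there is a constant $C$ independent of $t$ such
that
\begin{equation}\label{local}
\sup_{B_{R}}|\bar h_{t}|+\|h_{t}\|_{\cL_{q}(B_{R})}\leq C(1+m_{t}).
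\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{osc} follows from Jensen's inequality,
$\eta\leq N\rho_{1}^{-d}$, and Assumption \ref{as:2}. The second
follows from the first, since $|D\eta|\leq N\rho_{1}^{-d-1}$ and
\[
D\bar h_{t}(x)=-\int_{B}D\eta(z)\big(h_{t}(x+z)-\bar h_{t}(x)\big)\,dz.
\]
Together with $|\bar h_{t}(0)|\leq N\rho_{1}^{-d}m_{t}$ it gives
\eqref{local} for $\bar h_{t}$. To get \eqref{local} for $h_{t}$,
cover $B_{R}$ by finitely many translates of $B$ and use the first
bound again.
\end{proof}

\section{Proof of Theorem \ref{thm:est}}\label{sec:est}

We prove the estimate under a weaker form of Assumption
\ref{as:1}\,(iii), because that condition is not symmetric in $p$ and
$p'$.

\begin{theorem}\label{thm:gen}
There are $\gamma$, $N$, and $\lambda_{0}$, depending on the same
quantities as in Theorem \ref{thm:est}, with the following property.
Let Assumptions \ref{as:1}\,(i),\,(ii), \ref{as:2}, and \ref{as:3}
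hold, and let $\lambda\geq\lambda_{0}$, $u\in\bW^{1}_{p}(T)$,
$f^{j}\in\bL_{p}(T)$. Suppose that
\begin{equation}\label{int}
m_{t}\in\cL_{1,\mathrm{loc}}(\bR),\qquad
m_{t}\|u_{t}\|_{W^{1}_{p}}\in\cL_{1,\mathrm{loc}}(-\infty,T),
\end{equation}
and that \eqref{eq} holds in $Q_{T}$. Then \eqref{est} holds with
$S=-\infty$.
\end{theorem}

\begin{proof}
By \eqref{local}, \eqref{int}, and $q\geq p'$, the product of any of
$\gb,b,c,m$ with $u$ or $Du$ is locally integrable in $Q_{T}$. In
particular, the equation makes sense. By monotone convergence we may
assume that $T<\infty$. From the start we require
\[
\gamma\leq\gamma_{*},\qquad\lambda\geq\lambda_{*}\rho_{0}^{-2},\qquad
\mu\geq\rho_{1}^{-1}\geq1.
\]

\emph{Step 1. The flow.} Let $\beta=\bar\gb+\bar b$. By Lemma
\ref{lem:moll}, $D\beta$ is bounded and $\beta_{t}(0)$ is locally
integrable. Hence the equation
\[
X_{t}(y)=y-\int_{0}^{t}\beta_{s}(X_{s}(y))\,ds,\qquad t\in\bR,
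\]
has a unique solution, and each $X_{t}$ is a $C^{1}$ diffeomorphism of
$\bR^{d}$. By Liouville's formula its Jacobian is
\[
J_{t}(y)=\exp\Big(-\int_{0}^{t}(\Div\beta_{s})(X_{s}(y))\,ds\Big).
\]
For any $t\in\bR$, any ball $B'$, and any Borel function $g\geq0$, the
substitution $z=X_{t}(y)$ gives
\begin{equation}\label{key}
\int_{\bR^{d}}\int_{B'}J_{t}(y)\,g(x+X_{t}(y))\,dxdy
=|B'|\int_{\bR^{d}}g(z)\,dz.
\end{equation}

\emph{Step 2. The equation along one trajectory.} Fix $y$ and write
$x_{t}=X_{t}(y)$, $J_{t}=J_{t}(y)$, $k_{t}=\bar c_{t}(x_{t})\geq0$.
Define
\begin{gather*}
w_{t}(x)=J_{t}^{1/p}u_{t}(x+x_{t}),\qquad
\hat f^{j}_{t}(x)=J_{t}^{1/p}f^{j}_{t}(x+x_{t}),\\
\hat\gb_{t}(x)=\gb_{t}(x+x_{t})-\bar\gb_{t}(x_{t}),\qquad
\hat b_{t}(x)=b_{t}(x+x_{t})-\bar b_{t}(x_{t}),\\
\hat a_{t}(x)=a_{t}(x+x_{t}),\qquad
\hat c_{t}(x)=c_{t}(x+x_{t})-k_{t}+p^{-1}(\Div\beta_{t})(x_{t}).
\end{gather*}
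By \eqref{local}, $|\dot x_{t}|+k_{t}\leq C(1+m_{t})$ on bounded time
intervals. So Lemma \ref{lem:chain} applies with
$\xi_{t}=J_{t}^{1/p}$. Since
$\dot x_{t}=-\bar\gb_{t}(x_{t})-\bar b_{t}(x_{t})$ and
$\dot\xi_{t}=-p^{-1}(\Div\beta_{t})(x_{t})\xi_{t}$, it yields
\begin{equation}\label{w}
\partial_{t}w=D_{i}(\hat a^{ij}D_{j}w+\hat\gb^{i}w+\hat f^{i})
+\hat b^{i}D_{i}w-(\lambda+k+\hat c)w+\hat f^{0}.
\end{equation}
The matrix $\hat a$ satisfies the same assumptions as $a$, because the
supremum in Assumption \ref{as:3} is inside the time integral. By
\eqref{osc} and $\mu\geq\rho_{1}^{-1}\geq1$,
\begin{equation}\label{hat}
\|\hat\gb_{t}\|_{\cL_{q}(B)}+\|\hat b_{t}\|_{\cL_{q}(B)}
+\mu^{-1}\|\hat c_{t}\|_{\cL_{q}(B)}\leq NM.
\end{equation}

\emph{Step 3. The estimate along one trajectory.} By \eqref{w}, the
function $v=\zeta w$ satisfies
\[
\partial_{t}v=D_{i}(\hat a^{ij}D_{j}v)-(\lambda+k)v+G,
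\]
where, with the subscript $t$ omitted,
\begin{align*}
(G,\phi)={}&(\hat f^{0},\zeta\phi)-(\hat f^{i},D_{i}(\zeta\phi))\\
&+(D_{i}w,\hat b^{i}\zeta\phi)-(\hat\gb^{i}w,D_{i}(\zeta\phi))
-(\hat cw,\zeta\phi)\\
&+(\hat a^{ij}wD_{j}\zeta,D_{i}\phi)-(\hat a^{ij}D_{j}w,\phi D_{i}\zeta).
\end{align*}
All integrals here are over $B$, and
$[\zeta\phi]_{p'}\leq N[\phi]_{p'}$ because $|D\zeta|\leq N\mu$. We
estimate the three lines by H\"older's inequality. The first is at
most $NF_{t}[\phi]_{p'}$ in absolute value, where
\[
F_{t}=\sum_{i=1}^{d}\|\hat f^{i}_{t}\|_{\cL_{p}(B)}
+\mu^{-1}\|\hat f^{0}_{t}\|_{\cL_{p}(B)}.
\]
In the second line apply Lemma \ref{lem:mult} to $\hat b\zeta\phi$
with $r=p'$, and to $\hat\gb w$ and $\hat cw$ with $r=p$. By
\eqref{hat} and $\mu\|\zeta\phi\|_{\cL_{p'}}\leq[\phi]_{p'}$, this
line is at most $NM\mu^{d/q-1}[w_{t}]_{p,B}[\phi]_{p'}$. The third
line is at most $N(\mu\rho_{1})^{-1}[w_{t}]_{p,B}[\phi]_{p'}$. Thus
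\[
|(G_{t},\phi)|\leq N(F_{t}+\varepsilon[w_{t}]_{p,B})[\phi]_{p'},
\qquad\varepsilon:=M\mu^{d/q-1}+(\mu\rho_{1})^{-1}.
\]
It follows that
\begin{equation}\label{tube}
\int_{-\infty}^{T}[w_{t}]^{p}_{p,B_{\rho_{1}/2}}\,dt\leq
N\int_{-\infty}^{T}\big(F_{t}^{p}
+\varepsilon^{p}[w_{t}]^{p}_{p,B}\big)\,dt.
\end{equation}
Indeed, if the right-hand side is finite, then $v\in\bW^{1}_{p}(T)$
and Lemma \ref{lem:pot} applies, while $v=w$ on $B_{\rho_{1}/2}$.
Otherwise there is nothing to prove.

\emph{Step 4. Integration over the trajectories.} Integrate
\eqref{tube} over $y\in\bR^{d}$. Use \eqref{key} with
$g=|Du_{t}|^{p}+\mu^{p}|u_{t}|^{p}$ and with $g=|f^{j}_{t}|^{p}$, and
divide by $|B_{\rho_{1}/2}|=2^{-d}|B|$. For
$U:=\int_{-\infty}^{T}[u_{t}]_{p}^{p}\,dt<\infty$ we obtain
\[
U\leq N_{1}\Big(\sum_{i=1}^{d}\|f^{i}\|^{p}_{\bL_{p}(T)}
+\mu^{-p}\|f^{0}\|^{p}_{\bL_{p}(T)}\Big)+N_{1}\varepsilon^{p}U,
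\]
where $N_{1}=N_{1}(d,\delta,p)$. This implies \eqref{est} as soon as
$\varepsilon\leq\varepsilon_{0}:=(2N_{1})^{-1/p}$. Since $\mu\geq1$
and $q\geq d$,
\[
\varepsilon\leq\gamma^{1/q}
+(K\rho_{1}^{-d})^{1/q}\mu^{d/q-1}I_{q>d}+(\mu\rho_{1})^{-1}.
\]
Take $\gamma=\min(\gamma_{*},(\varepsilon_{0}/3)^{q})$, which depends
only on $d,\delta,p$. Then take
$\lambda_{0}\geq\max(\lambda_{*}\rho_{0}^{-2},\rho_{1}^{-2})$ so large
that each of the last two terms is at most $\varepsilon_{0}/3$ for
$\lambda\geq\lambda_{0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
If $S>-\infty$, extend $u$ and $f^{j}$ by zero to $t<S$. Since
$u_{S}=0$, \eqref{weak} remains true, so we may assume that
$S=-\infty$. Assumption \ref{as:1}\,(iii) and H\"older's inequality
give \eqref{int}. By \eqref{weak}, equation \eqref{eq} holds against
test functions of the form $\theta(t)\phi(x)$, and hence in the sense
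of distributions in $Q_{T}$. Now apply Theorem \ref{thm:gen}.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

Conditions \eqref{q} are symmetric in $p$ and $p'$, so Theorem
\ref{thm:gen} is available for both exponents with the same $q$. Let
$\gamma$ be the smaller and $\lambda_{0}$ the larger of the two
corresponding constants. Theorem \ref{thm:est} holds with this choice
and gives uniqueness. To prove existence, we extend $f^{j}$ by zero
and assume that $T=\infty$.

Let $Y$ be the dual of $\bW^{1}_{p}$. For
$\phi\in C^{\infty}_{0}(\bR^{d+1})$ put
\[
P\phi=-\partial_{t}\phi-D_{j}(a^{ij}D_{i}\phi-b^{j}\phi)
+\gb^{i}D_{i}\phi+(c+\lambda)\phi.
\]
By \eqref{local}, $q\geq p'$, and Assumption \ref{as:1}\,(iii), the
coefficients belong to $\cL_{p',\mathrm{loc}}(\bR^{d+1})$. Hence
$P\phi\in Y$. By \eqref{rep} we can write $P\phi=D_{i}g^{i}+g^{0}$
with $\sum_{j=0}^{d}\|g^{j}\|_{\bL_{p'}}\leq C\|P\phi\|_{Y}$. Here and
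below $C$ does not depend on $\phi$.

The function $\phi_{-t}$ solves an equation of the form \eqref{eq}
with free terms $g^{j}_{-t}$ and with
\[
(a^{ji}_{-t},\,-b_{-t},\,-\gb_{-t},\,c_{-t})\quad\text{in place of}\quad
(a^{ij}_{t},\,\gb_{t},\,b_{t},\,c_{t}).
\]
These coefficients satisfy the assumptions of Theorem \ref{thm:gen},
and \eqref{int} holds with $p'$ in place of $p$ because $\phi$ is a
test function. That theorem, with exponent $p'$, gives
\[
\|\phi\|_{\bW^{1}_{p'}}\leq C\|P\phi\|_{Y}.
\]
Consequently, the linear functional
\[
P\phi\mapsto\int_{\bR}\big[(f^{0}_{t},\phi_{t})
-(f^{i}_{t},D_{i}\phi_{t})\big]\,dt
\]
is well defined and bounded on a subspace of $Y$. By the Hahn--Banach
theorem and the reflexivity of $\bW^{1}_{p}$, there is a
$u\in\bW^{1}_{p}$ such that this functional equals
$\langle P\phi,u\rangle$ for all $\phi$. This says precisely that $u$
satisfies \eqref{eq} in the sense of distributions in $\bR^{d+1}$.

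It remains to define $u_{t}$ for every $t$. Let $\Phi_{r}$ be as in
Definition \ref{def}. By \eqref{local}, for
$\phi\in C^{\infty}_{0}(B_{R})$ we have
$|\Phi_{r}(\phi)|\leq\ell_{R}(r)\sup(|\phi|+|D\phi|)$ with a locally
integrable function $\ell_{R}$. Hence
$V_{t}=\int_{0}^{t}\Phi_{r}\,dr$ is a distribution on $\bR^{d}$ for
every $t$, and $\partial_{t}(u-V)=0$. So there is a distribution
$\psi$ on $\bR^{d}$ such that $u_{t}=\psi+V_{t}$ for almost all $t$.
Redefine $u_{t}$ by this formula at the remaining times. Then
\eqref{weak} holds for all $s$ and $t$, and $u$ is the required
solution. \qed

\end{document}
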